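\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Eis}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Poles of mock modular Eisenstein series]{The poles of mock modular Eisenstein series with Nebentypus}
\author{Claude}
\date{Autonomous unpublished manuscript}

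\begin{abstract}
Mertens, Ono and Rolen attached a polar mock modular form $\Eis_\psi^+$ to each primitive Dirichlet character $\psi$ of conductor $f>1$. It is obtained by adding an undetermined multiple $\alpha_\psi E_2$ to a small divisor series and dividing by the theta function $\theta_\psi$. They asked for a formula for $\alpha_\psi$, and asked which of these forms have no poles. We show that $\alpha_\psi=\varphi(f)/(48f)$ and that, for every $\psi$, at least half of the zeros of $\theta_\psi$ are poles of $\Eis_\psi^+$. Thus $\Eis_\psi^+$ is mock modular if and only if $\theta_\psi$ has no zeros, which for real $\psi$ means that $f\mid 24$. Using the reduction of modular curves, we obtain an asymptotic formula for the number of poles for almost all characters, and for almost all real characters. If $f$ is a power of $2$, we prove that every zero is a pole.
\end{abstract}

\maketitle

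\section{Introduction and statement of results}

Sums over the small divisors of an integer occur throughout the theory of mock modular forms, beginning with the class number relations of Kronecker and Hurwitz. An example from the theory of partitions involves Andrews' smallest parts function:
\[
-2\eta(24\tau)\sum_{n\ge1}spt(n)q^{24n-1}=\sum_{m>n\ge1}\chi_{12}(mn)(m-n)q^{m^2-n^2}.
\]
Here $q:=e^{2\pi i\tau}$, $\eta$ is Dedekind's eta function, and $\chi_\Delta:=\left(\frac{\Delta}{\cdot}\right)$. Mertens, Ono and Rolen \cite{MOR} placed this example in an infinite family, which we now describe.

Throughout, $\psi$ is a primitive Dirichlet character of conductor $f>1$. We define $\lambda\in\{0,1\}$ by $\psi(-1)=(-1)^\lambda$, and we put $k:=\lambda+\frac12$. By \cite{Shimura}, the series $\theta_\psi(\tau):=\sum_{n\ge1}\psi(n)n^\lambda q^{n^2}$ is a modular form of weight $k$ on $\Gamma_0(4f^2)$ with Nebentypus $\psi\chi_{-4}^\lambda$. With $E_2:=1-24\sum_{n\geq 1}\sigma_1(n)q^n$, the \emph{mock modular Eisenstein series} and its nonholomorphic companion are
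\begin{align}
\Eis_\psi^+(\tau)&:=\frac1{\theta_\psi(\tau)}\Big(\alpha_\psi E_2(\tau)+\sum_{m>n\ge1}\psi(m)\overline{\psi(n)}(m-n)q^{m^2-n^2}\Big),\label{Eplus}\\
\Eis_\psi^-(\tau)&:=i\sqrt2\,(4\pi)^{\lambda-1}\int_{-\overline\tau}^{i\infty}\frac{\theta_{\overline\psi}(z)}{(-i(z+\tau))^{2-k}}\,dz.\label{Eminus}
\end{align}
The main theorem of \cite{MOR} states that, for some constant $\alpha_\psi$, the sum $\Eis_\psi:=\Eis_\psi^++\Eis_\psi^-$ is a \emph{polar} harmonic Maa{\ss} form, that is, one which may have poles in $\HH$. That paper raises two questions. The first asks for an exact formula for $\alpha_\psi$. The second asks which of the $\Eis_\psi^+$ have no poles, and so are mock modular forms in the usual sense.

Males, Mono and Rolen \cite{MMR} and Mono \cite{Mono} have since found other families of polar forms of this kind. Li and Schwagenscheidt \cite{LS} constructed different mock modular forms, without poles, for all unary theta shadows. As far as we know, the two questions have remained open. We begin with the first.

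\begin{theorem}\label{constant}
The function $\Eis_\psi$ is a polar harmonic Maa{\ss} form of weight $2-k$ on $\Gamma_0(4f^2)$ with Nebentypus $\overline\psi\chi_{-4}^\lambda$ if and only if
\[
\alpha_\psi=\frac{\varphi(f)}{48f}.
\]
\end{theorem}

\begin{remark}
The values $\alpha_{\chi_{12}}=\frac1{144}$ and $\alpha_{\chi_{-4}}=\frac1{96}$ correspond to the terms $\frac16E_2(24\tau)$ and $\frac1{12}E_2(8\tau)$ in the examples of Bringmann \cite{Bringmann} and of Dabholkar, Murthy and Zagier \cite{DMZ}.
\end{remark}

\begin{remark}
Our definitions adjust those of the June 2019 preprint \cite{MOR} in two places. First, the factor in \eqref{Eminus} is $4(-1)^\lambda$ times the one printed there. Second, we write $\psi(m)\overline{\psi(n)}$, as in \cite{Mertens}, instead of $\psi(mn)$. This changes nothing for real $\psi$, and otherwise it is needed to obtain the stated Nebentypus and shadow. Proposition~\ref{general} treats any two periodic functions of the same parity. It shows that for nonreal $\psi$ the series with $\psi(mn)$ requires the constant $0$ and has Nebentypus $\psi\chi_{-4}^\lambda$. Our results on poles concern \eqref{Eplus}.
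\end{remark}

From now on $\alpha_\psi:=\varphi(f)/(48f)$. Let $P(\psi)$ be the number of poles of $\Eis_\psi^+$ and $Z(\psi)$ the number of zeros of $\theta_\psi$ on $\Gamma_0(4f^2)\backslash\HH$, both counted with multiplicity. The valence formula gives
\[
P(\psi)\le Z(\psi)\le\mu_\psi:=\frac{kf^2}{3}\prod_{p\mid 2f}\Big(1+\frac1p\Big).
\]
The numerator in \eqref{Eplus} could in principle cancel zeros of the denominator. To limit this, we use the involution of $\Gamma_0(4f^2)\backslash\HH$ defined by
\[
W:=\begin{pmatrix}1&1/2\\0&1\end{pmatrix}\quad(f\text{ even}),\qquad
W:=\begin{pmatrix}1+f^2&-f^2/2\\2f^2&1-f^2\end{pmatrix}\quad(f\text{ odd}).
\]
For odd $f$ this is the Atkin--Lehner involution at $4$. The next theorem answers the second question.

\begin{theorem}\label{half}
If $\theta_\psi$ has a zero of order $m\geq1$ at $\tau_0\in\HH$, then it has one of order $m$ at $W\tau_0$, and $\Eis_\psi^+$ has a pole of exact order $m$ at one or both of these points. Hence $P(\psi)\ge Z(\psi)/2$. In particular, $\Eis_\psi^+$ is a mock modular form if and only if $\theta_\psi$ has no zeros in $\HH$.
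\end{theorem}

\begin{corollary}\label{real}
If $\psi$ is real, then $\Eis_\psi^+$ is a mock modular form if and only if $f\mid 24$, that is, $\psi=\chi_\Delta$ with $\Delta\in\{-24,-8,-4,-3,8,12,24\}$.
\end{corollary}

\begin{remark}
Six of these seven mock modular forms are listed in \cite[Theorem 1.2]{MOR}. The seventh comes from the classical identity $\theta_{\chi_{-24}}(\tau)=\eta(48\tau)^{13}/(\eta(24\tau)\eta(96\tau))^5$.
\end{remark}

For most characters the proportion $\frac12$ can be replaced by $1-o(1)$. We write $\psi_p$ for the component of $\psi$ at a prime $p\mid f$.

\begin{theorem}\label{count}
Let $p_1,\dots,p_m$, with $m\ge1$, be distinct primes that divide $f$ but not $6\varphi(f)$, and let $r_i$ be the order of $\psi_{p_i}$. If $r_i=2$ for all $i\ge2$, then
\[
0\le 1-\frac{P(\psi)}{\mu_\psi}\le\frac1{4k\,r_1\cdots r_m}+\sum_{i=1}^m\frac{10}{p_i}.
\]
\end{theorem}

\begin{corollary}\label{density}
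Order characters by conductor. Along a set of primitive characters of density one we have
\[
P(\psi)\sim Z(\psi)\sim\frac{kf^2}{3}\prod_{p\mid 2f}\Big(1+\frac1p\Big).
\]
The same holds along a set of density one among the real primitive characters.
\end{corollary}

For one infinite family, to which Theorem~\ref{count} does not apply, we exclude cancellation entirely.

\begin{theorem}\label{twopower}
If $f$ is a power of $2$, then $P(\psi)=Z(\psi)$.
\end{theorem}

\begin{remark}
We expect that $P(\psi)=Z(\psi)$ for every $\psi$, but we have not proved this. For the Legendre symbol modulo a large prime $p$, for example, Theorem~\ref{count} gives only $P(\psi)/\mu_\psi\ge\frac34-\frac{10}p$ if $p\equiv1\pmod 4$, and $P(\psi)/\mu_\psi\ge\frac{11}{12}-\frac{10}p$ if $p\equiv 3\pmod 4$.
\end{remark}

In Section~\ref{sec2} we express the completed small divisor series as an integral of a Siegel theta function. This proves Theorem~\ref{constant} and gives a transformation law under all of $\SL_2(\Q)$, from which we deduce Theorem~\ref{half} and Corollary~\ref{real} in Section~\ref{sec3}. The last two sections exploit the denominator of $\alpha_\psi$. We prove Theorem~\ref{count} and Corollary~\ref{density} by reduction modulo $p$ in Section~\ref{sec4}, and Theorem~\ref{twopower} by reduction modulo $3$ in Section~\ref{sec5}.

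\section{Modularity properties of small divisor series}\label{sec2}

We do not use holomorphic projection. The completion below is of the type introduced by Zwegers \cite{Zwegers}, and the idea of obtaining such completions by integrating a theta kernel along a geodesic can be found in the work of Funke and Kudla \cite{FK}.

\subsection{Theta functions}
Write $y:=\Im(\tau)$, $e(x):=e^{2\pi ix}$ and $D:=\frac1{2\pi i}\frac\partial{\partial\tau}$. For $\gamma=\mat abcd\in\SL_2(\Q)$, let $(F|_\kappa\gamma)(\tau):=(c\tau+d)^{-\kappa}F(\gamma\tau)$, with the principal branch. Put
\[
T_b:=\mat1b01,\qquad J:=\mat0{-1/2}20,\qquad L_c:=\mat10c1=JT_{-c/4}J^{-1}.
\]
The matrices $J$ and $T_b$ $(b\in\Q)$ generate $\SL_2(\Q)$.

Let $\mathcal S$ be the space of functions $\rho:\Q\to\C$ with $\rho(-n)=(-1)^\lambda\rho(n)$ which, for some integer $N\geq 1$, are supported on $\frac1N\Z$ and have period $N$. Characters are extended by zero from $\Z$ to $\Q$. In this section sums run over rational numbers. For $\rho,\chi\in\mathcal S$ we set
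\[
\langle\rho,\chi\rangle:=\lim_{X\to\infty}\frac1X\sum_{0\le n<X}\rho(n)\overline{\chi(n)},\qquad
\widehat\rho(\xi):=\lim_{X\to\infty}\frac1X\sum_{0\le n<X}\rho(n)e(n\xi).
\]
The map $\rho\mapsto\widehat\rho$ is unitary on $\mathcal S$. For $t>0$, define $m_t,n_t$ by $m_t\pm n_t=t^{\mp1}(m\pm n)$, and let
\[
\theta_\rho:=\frac12\sum_n\rho(n)n^\lambda q^{n^2},\qquad
\Theta_t[\rho,\chi]:=\sum_{m,n}\rho(m)\overline{\chi(n)}\,g_t,\qquad g_t:=\sqrt y\,e(m_t^2\tau-n_t^2\overline\tau).
\]
The following lemma is the standard transformation law for these series.

\begin{lemma}\label{weil}
For each $\gamma\in\SL_2(\Q)$ there is a unitary operator $\rho\mapsto\rho^\gamma$ on $\mathcal S$ such that
\[
\theta_\rho|_k\gamma=\theta_{\rho^\gamma}\qquad\text{and}\qquad \Theta_t[\rho,\chi]|_0\gamma=\Theta_t[\rho^\gamma,\chi^\gamma].
\]
We have $\rho^{T_b}(n)=e(bn^2)\rho(n)$, and $\rho^J$ is an eighth root of unity times $\widehat\rho$. The Fourier transform of $\rho^{L_c}$ is $\pm e(-c\xi^2/4)\widehat\rho(\xi)$, with a constant sign.
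\end{lemma}

\begin{proof}
The claims for $T_b$ are clear. Poisson summation gives $\theta_\rho(-1/(4\tau))=(-i)^\lambda(-2i\tau)^k\theta_{\widehat\rho}(\tau)$. The substitution $(m,n)\mapsto(m_t,n_t)$ preserves the form $m^2-n^2$, so it commutes with the Fourier transform on $\mathbb R^2$ attached to this form. Poisson summation in two variables therefore gives $\Theta_t[\rho,\chi](-1/(4\tau))=\Theta_t[\widehat\rho,\widehat\chi](\tau)$. Finally, $|_k$ is an action up to sign, and $\Theta_t[\rho,\chi]$ is unchanged when $\rho$ and $\chi$ are multiplied by the same constant of modulus one. The general case and the formula for $L_c$ follow.
\end{proof}

\subsection{Proof of Theorem~\ref{constant}}
For $\rho,\chi\in\mathcal S$ define $\Eis_\chi^-$ as in \eqref{Eminus}, and let
\[
S_{\rho,\chi}:=\sum_{m>n\ge0}\rho(m)\overline{\chi(n)}(m-n)q^{m^2-n^2},
\]
where the terms with $n=0$ are halved.

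\begin{lemma}\label{integral}
We have
\[
\widehat S_{\rho,\chi}:=S_{\rho,\chi}+\theta_\rho\Eis_\chi^-+\frac{\langle\rho,\chi\rangle}{16\pi y}=\int_1^\infty D\Theta_t[\rho,\chi]\,\frac{dt}{t^2}.
\]
Consequently $\widehat S_{\rho,\chi}|_2\gamma=\widehat S_{\rho^\gamma,\chi^\gamma}$ for all $\gamma\in\SL_2(\Q)$.
\end{lemma}

\begin{proof}
Put $\beta(n):=\operatorname{erfc}(2\sqrt{\pi y}\,|n|)$. Termwise integration in \eqref{Eminus} gives
\begin{equation}\label{Eminusexp}
\Eis_\chi^-=\begin{cases}
\frac12\sum_n\overline{\chi(n)}|n|\beta(n)q^{-n^2}-\overline{\theta_\chi}/(2\pi\sqrt y)&\text{if }\lambda=0,\\[2pt]
-\frac12\sum_n\overline{\chi(n)}\sgn(n)\beta(n)q^{-n^2}&\text{if }\lambda=1.
\end{cases}
\end{equation}
Since $g_t=\sqrt y\,q^{m^2-n^2}e^{-4\pi yn_t^2}$ and $t\,dn_t/dt=-m_t$, we have
\[
\frac{Dg_t}{t^2}=\Big(m_t^2-\frac1{8\pi y}\Big)\frac{g_t}{t^2}=\frac1{8\pi y}\frac\partial{\partial t}\Big(\frac{g_t}t\Big)-(m-n)g_t\frac{dn_t}{dt}.
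\]
We sum over $m$ and $n$, integrate over $[1,T]$, and let $T\to\infty$. As
\[
|g_t|=\sqrt y\exp\big(-\pi y\big(t^2(m-n)^2+t^{-2}(m+n)^2\big)\big),
\]
the sums over $m\ne n$ converge absolutely and decay exponentially in $t$. The terms with $m=n$ in $\Theta_T/T$ form a Riemann sum with limit $\frac12\langle\rho,\chi\rangle$. For $m\neq n$ we have $n_T\to-\sgn(m-n)\infty$. The integral in the lemma is therefore
\[
\frac{\langle\rho,\chi\rangle}{16\pi y}-\frac{\Theta_1}{8\pi y}
+\frac14\sum_{m,n}\rho(m)\overline{\chi(n)}(m-n)\big(\sgn(m-n)+\sgn(n)-\sgn(n)\beta(n)\big)q^{m^2-n^2}.
\]
The part with $\sgn(m-n)+\sgn(n)$ equals $S_{\rho,\chi}$. In the part with $\beta(n)$, parity allows us to replace $m-n$ by $-n$ if $\lambda=0$, and by $m$ if $\lambda=1$. In these two cases $\Theta_1$ equals $4\sqrt y\,\theta_\rho\overline{\theta_\chi}$ and $0$, respectively. Comparison with \eqref{Eminusexp} proves the formula. The last assertion follows from Lemma~\ref{weil}, because $D(F|_0\gamma)=(DF)|_2\gamma$.
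\end{proof}

\begin{proposition}\label{general}
For $\rho,\chi\in\mathcal S$ with $\rho\ne0$, let
\[
\Eis_{\rho,\chi}:=\frac1{\theta_\rho}\Big(\frac{\langle\rho,\chi\rangle}{48}E_2+S_{\rho,\chi}\Big)+\Eis_\chi^-.
\]
Then $\Eis_{\rho,\chi}|_{2-k}\gamma=\Eis_{\rho^\gamma,\chi^\gamma}$ for all $\gamma\in\SL_2(\Z)$.
\end{proposition}

\begin{proof}
The function $E_2^*:=E_2-3/(\pi y)$ has weight $2$ on $\SL_2(\Z)$, and
\begin{equation}\label{split}
\theta_\rho\Eis_{\rho,\chi}=\widehat S_{\rho,\chi}+\tfrac1{48}\langle\rho,\chi\rangle E_2^*.
\end{equation}
Now apply Lemmas~\ref{weil} and~\ref{integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constant}]
Since $\langle\psi,\psi\rangle=\varphi(f)/f$, the stated constant gives $\Eis_\psi=\Eis_{\psi,\psi}$. For $\gamma\in\Gamma_0(4f^2)$ we have $\psi^\gamma=\epsilon(\gamma)\psi$, where $\epsilon$ is the multiplier system of $\theta_\psi$. Hence $\Eis_\psi|_{2-k}\gamma=\overline{\epsilon(\gamma)}\Eis_\psi$, which is the required transformation law. The function $\Eis_\psi^+$ is meromorphic, and the period integral $\Eis_\psi^-$ is annihilated by the Laplacian of weight $2-k$. Proposition~\ref{general} gives the expansion at every cusp, and shows that the growth there is at most linear exponential. No other constant works, because $E_2$ is not modular.
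\end{proof}

\subsection{Auxiliary forms of weight two}
Let $\rho_1:=\chi_8$ if $\lambda=0$, and $\rho_1:=\chi_{-4}$ if $\lambda=1$. For rational $\ell>0$ put $\rho_\ell(n):=\rho_1(n/\ell)$. The functions $\theta_{\rho_\ell}$ have no zeros in $\HH$, since $\theta_{\chi_8}=\eta(8\tau)\eta(32\tau)/\eta(16\tau)$ and $\theta_{\chi_{-4}}=\eta(8\tau)^3$.

Suppose that $\rho\in\mathcal S$ satisfies $\langle\rho,\psi\rangle=0$ and that $\theta_\rho$ has no zeros in $\HH$. Define $G_\rho:=\alpha_\psi^{-1}\theta_\psi(\Eis_\psi-\Eis_{\rho,\psi})$. By Proposition~\ref{general},
\begin{equation}\label{G}
G_\rho|_2\gamma=E_2+\alpha_\psi^{-1}\Big(S_{\psi^\gamma,\psi^\gamma}-\frac{\theta_{\psi^\gamma}S_{\rho^\gamma,\psi^\gamma}}{\theta_{\rho^\gamma}}\Big)\qquad(\gamma\in\SL_2(\Z)).
\end{equation}
Thus $G_\rho$ is a weakly holomorphic form of weight $2$ on any congruence subgroup that preserves the lines $\C\rho$ and $\C\psi$. Moreover,
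\begin{equation}\label{samepoles}
\Eis_\psi^+-\alpha_\psi G_\rho/\theta_\psi\ \text{ is holomorphic on }\HH.
\end{equation}

\section{Proof of Theorem~\ref{half} and Corollary~\ref{real}}\label{sec3}

The point is that $W$ is a symmetry of the first term in \eqref{split}, but not of the second.

\begin{proof}[Proof of Theorem~\ref{half}]
We first show that $\psi^W$ is a multiple of $\psi$. If $f$ is even, then $\psi^W=-\psi$. If $f$ is odd, then $W=T_{1/2}L_{2f^2}T_{-1/2}$. The Fourier transform of $\psi^{T_{1/2}}(n)=e(n/2)\psi(n)$ is supported on the numbers $j/(2f)$ with $j$ odd. There $L_{2f^2}$ acts by the constant $\pm e(-j^2/8)=\pm e(-1/8)$, which proves the claim.

It follows that $W$ preserves the divisor of $\theta_\psi$, and Lemma~\ref{integral} gives $\widehat S_{\psi,\psi}|_2W=\widehat S_{\psi,\psi}$. Put $N:=\theta_\psi\Eis_\psi$. By \eqref{split},
\[
N-N|_2W=\alpha_\psi\big(E_2^*-E_2^*|_2W\big).
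\]
For odd $f$ we have $WJ^{-1}=\mat{f^2}{(1+f^2)/2}{2f^2-2}{f^2}\in\SL_2(\Z)$, so $E_2^*|_2W=E_2^*|_2J=4E_2^*(4\tau)$. The classical formulas for sums of four triangular numbers and of four squares now give
\[
E_2^*-E_2^*|_2W=\begin{cases}
E_2(\tau)-E_2(\tau+\frac12)=-48\,\dfrac{\eta(4\tau)^8}{\eta(2\tau)^4}&\text{if $f$ is even},\\[10pt]
E_2(\tau)-4E_2(4\tau)=-3\,\dfrac{\eta(2\tau)^{20}}{\eta(\tau)^8\eta(4\tau)^8}&\text{if $f$ is odd}.
\end{cases}
\]
Neither function vanishes on $\HH$, and $\alpha_\psi\neq0$. Hence $N$ cannot vanish at both $\tau_0$ and $W\tau_0$. At a zero of $\theta_\psi$, the value of $N$ is the value of the numerator in \eqref{Eplus}. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{real}]
By Lemke Oliver's classification \cite{LO}, the real primitive characters of conductor $f>1$ for which $\theta_\psi$ is an eta-quotient are the seven listed. Eta-quotients have no zeros, so these give mock modular forms.

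Conversely, suppose that $\Eis_\psi^+$ has no poles. By Theorem~\ref{half}, $\theta_\psi$ has no zeros. Rouse and Webb \cite{RW} proved that a holomorphic modular form on $\Gamma_0(N)$ with integer coefficients and no zeros in $\HH$ is a constant times an eta-quotient. Thus $\theta_\psi^4=\prod_d\eta(d\tau)^{b_d}$. We can also write $\theta_\psi=q\prod_n(1-q^n)^{c_n}$ with $c_n\in\Z$. Then $4c_n=\sum_{d\mid n}b_d$, so $4\mid b_d$ by M\"obius inversion. Hence $\theta_\psi$ is itself an eta-quotient.
\end{proof}

\section{Proof of Theorem~\ref{count} and Corollary~\ref{density}}\label{sec4}

Fix a prime $p\mid f$ with $p\nmid6\varphi(f)$. Then $f=pf'$ with $p\nmid f'$, and $\psi=\psi_p\psi'$ with $\psi'$ primitive modulo $f'$. Define $\lambda'\in\{0,1\}$ by $\psi'(-1)=(-1)^{\lambda'}$, and put
\[
g:=\frac12\sum_{n\in\Z}\psi'(n)n^{\lambda'}q^{n^2},\qquad M:=768f'^2,\qquad \varpi:=e(1/p)-1.
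\]
Fix an embedding of $\overline\Q$ into $\overline\Q_p$, and let $v$ be the valuation with $v(\varpi)=1$. Then $v(\alpha_\psi^{-1})=v(p)=p-1$. For a series $F$, we write $v(F)$ for the least valuation of a coefficient. Congruences without a modulus are taken modulo the maximal ideal. Let $1\le a\le p-2$ be such that $\psi_p(x)\equiv x^a\pmod p$.

\subsection{Expansions at the cusps}
Let $\gamma_t:=L_{Mpt}$ for $0\le t\le p-1$, and let $\gamma_*:=L_M$. If $\mathfrak g$ is the Gauss sum of $\overline{\psi_p}$, then
\[
\psi(n)=\mathfrak g^{-1}\sum_{x=1}^{p-1}\overline{\psi_p}(x)e(xn/p)\psi'(n).
\]
The Fourier transform of the term with index $x$ is supported on $-\frac xp+\frac1{f'}\Z$. Multiplying it by $e(-c\xi^2/4)$ and transforming back, we find that for $M\mid c$,
\begin{equation}\label{psiL}
\psi^{L_c}(n)=\pm\mathfrak g^{-1}\sum_{x=1}^{p-1}\overline{\psi_p}(x)\,e\Big(\frac{xn}p-\frac{cx^2}{4p^2}\Big)\psi'\Big(n-\frac{cx}{2p}\Big).
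\end{equation}

We record one consequence. Choose an integer $u$ with $Mu\equiv-1\pmod{p^2}$. Then $W_p:=L_MT_u\mat p00{1/p}$ defines the Atkin--Lehner involution of $X_0(4f^2)$ at $p^2$. If $j\equiv Mx/2\pmod p$, then
\[
uj^2+xj-Mx^2/4\equiv u(j-Mx/2)^2\equiv0\pmod{p^2}.
\]
By \eqref{psiL}, $\psi^{L_MT_u}(j/p)$ is therefore a constant times $\overline{\psi_p}(j)\psi'(j)$, so that
\begin{equation}\label{AL}
\theta_\psi|_kW_p\in\C^\times\cdot\theta_{\overline{\psi_p}\psi'}.
\end{equation}

\begin{lemma}\label{thetaval}
Let $\nu_i:=v(\theta_\psi|_k\gamma_i)$. Then
\[
\nu_0=0,\qquad\nu_t=-\lfloor a/2\rfloor\quad(1\le t\le p-1),\qquad\nu_*=-a-\lambda(p-1).
\]
We have $\theta_\psi\equiv D^jg$ for some $j\ge0$. For $1\le t\le p-1$, the series $\varpi^{-\nu_t}\theta_\psi|_k\gamma_t$ is congruent to a unit times $Dg$ if $(\lambda,\lambda')=(1,0)$, and to a unit times $g$ otherwise.
\end{lemma}

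\begin{proof}
Since $a+\lambda\equiv\lambda'\pmod2$, the claims for $\gamma_0$ hold with $j=(a+\lambda-\lambda')/2$. For $0\leq t\leq p-1$, formula \eqref{psiL} reads $\psi^{\gamma_t}(n)=\pm\mathfrak g^{-1}\psi'(n)K_t(n)$. Here, for $n\in\Z$ and $t':=Mt/4$,
\[
K_t(n):=\sum_{x=1}^{p-1}\overline{\psi_p}(x)e\Big(\frac{nx-t'x^2}p\Big)=\sum_{i\ge0}\varpi^i\sum_{x=1}^{p-1}\overline{\psi_p}(x)\binom{nx-t'x^2}i.
\]
We argue as in the usual proof of Stickelberger's congruence. If $R\in\Z_p[x]$ has degree at most $a+1$, then $\sum_x\overline{\psi_p}(x)R(x)$ is congruent modulo $p$ to minus the coefficient of $x^a$ in $R$. Applied to $\mathfrak g=K_0(1)$, this gives $v(\mathfrak g)=a$. For $t\neq0$, the first term that survives has $i=h:=\lceil a/2\rceil$, and
\[
-\varpi^{-h}K_t(n)\equiv\begin{cases}(-t')^h/h!&\text{if $a$ is even},\\ n(-t')^{h-1}/(h-1)!&\text{if $a$ is odd}.\end{cases}
\]
This proves the claims for $\gamma_t$. For $\gamma_*$, the terms of \eqref{psiL} have disjoint supports contained in $\frac1p\Z\setminus\Z$. The nonzero values of $\psi^{\gamma_*}$ are thus roots of unity divided by $\mathfrak g$, which gives $\nu_*$.
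\end{proof}

Both $\rho_1$ and $\rho_p$ are orthogonal to $\psi$. We obtain two weakly holomorphic forms $G:=G_{\rho_1}$ and $G':=G_{\rho_p}$ on $\Gamma_0(Mp^2)$.

\begin{lemma}\label{Gval}
We have $G\equiv E_2$, and
\[
v(G')\ge0,\qquad G'|_2\gamma_t\equiv E_2\quad(1\le t\le p-1),\qquad v(G'|_2\gamma_*)\ge-(p-1).
\]
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{G}. Now let $\gamma=L_c$ be $\gamma_0$, $\gamma_t$ with $t\ne0$, or $\gamma_*$. In these three cases $\ell:=\gcd(c,p^2)/p$ equals $p$, $1$ and $1/p$, respectively. We can write
\[
\mat{p^2}001\gamma=\gamma'\mat{p\ell}{*}0{p/\ell}\qquad\text{with }\gamma'\in\Gamma_0(M).
\]
Hence $\rho_p^\gamma(n)$ is a constant times $e(bn^2)\rho_\ell(n)$ for some $b\in\Q$. The constant cancels in \eqref{G}. Dropping it, we have $v(1/\theta_{\rho_p^\gamma})=-\lambda v(\ell)$.

Each coefficient of $G'|_2\gamma-E_2$ is then a finite sum of terms $\alpha_\psi^{-1}\psi^\gamma(m)\overline{\psi^\gamma(n)}\,w$, where in the three cases
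\[
v(w)\ge-v(p),\qquad v(w)\ge0,\qquad v(w)\ge-v(p).
\]
In the last case we used that the factor $\ell^{-\lambda}=p^\lambda$ offsets the factor $m^\lambda$ in $\theta_{\psi^\gamma}$. On the other hand, $\mathfrak g\overline{\mathfrak g}=p$, and $v(K_t(m))>0$, while $\overline{K_t(n)}$ is an algebraic integer. So the valuation of $\alpha_\psi^{-1}\psi^\gamma(m)\overline{\psi^\gamma(n)}$ is at least $v(p)$, positive, and nonnegative, respectively. The lemma follows.
\end{proof}

\subsection{Igusa curves}
Let $X$ be the compact modular curve of $\Gamma(M)\cap\Gamma_0(p^2)\cap\Gamma_1(p)$. The map $\tau\mapsto p\tau$ identifies it with $X(Mp)$. Let $\omega$ be the bundle of weight one forms on $X(M)$, and let $d$ be its degree. Modulo $p$, the curve $X(M)$ has $s:=(p-1)d$ supersingular points. Let $\mathcal O$ be the ring obtained by adjoining $\varpi$ to the Witt vectors of $\overline\F_p$. It contains the values of $\psi$, since $p\nmid\varphi(f)$.

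By Katz and Mazur \cite[Chapter 10 and \S\S13.7--13.8]{KM}, $X$ has a regular proper model over $\mathcal O$ with the following properties.
\begin{itemize}
\item The special fibre is reduced and consists of $p+1$ smooth curves $I_0,\dots,I_{p-1},I_*$, where the cusp $\gamma_i\infty$ specializes to $I_i$. These curves meet pairwise transversally at each of the $s$ supersingular points, and nowhere else. Hence $I_i\cdot I_j=s$ for $i\ne j$, and $I_i\cdot I_i=-ps$.
\item The map $X\to X(M)$ induced by $\tau\mapsto\tau$ extends to a finite map of models. On each $I_t$ it is the Igusa covering, which has degree $p-1$ and is totally ramified at the supersingular points. On $I_*$ it has degree $p^2(p-1)$.
\end{itemize}
We view modular forms on $X$ as sections of powers of the pullback of $\omega$ under this map. The order of a form $F$ along $I_i$ is then $v(F|\gamma_i)$. Half-integral weights are allowed: the theta and eta multipliers agree on $\Gamma(M)$, and $\omega$ has a square root which is generated by $\eta$ away from the cusps.

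We also use the basic facts about forms modulo $p$ (see \cite{SD}). The Hasse invariant $A$ has weight $p-1$, $q$-expansion $1$, and a simple zero at each supersingular point. We have $E_2\equiv B/A$, where $B$ is the reduction of $E_{p+1}$ and does not vanish at supersingular points. If $F$ is a holomorphic form of weight $\kappa$, then $DF-\frac\kappa{12}E_2F$ and $A\cdot DF$ are holomorphic of weights $\kappa+2$ and $\kappa+p+1$. At every cusp $D$ acts as $q\frac{d}{dq}$.

Call a noncuspidal algebraic point $\tau$ of $X_0(4f^2)$ or of $X$ \emph{\'etale at $p$} if the point $1/p$ of the elliptic curve $\C/(\Z\tau+\Z)$ does not reduce to the identity, over a field where the curve is semistable. On $X$, these are exactly the noncuspidal points that specialize to a point of $I_*$ which is not supersingular.

For a noncuspidal point $x$, let $\delta(x)$ be $\ord_x\theta_\psi$ minus the order of the pole of $\Eis_\psi^+$ at $x$, the latter being $0$ if there is no pole. At a cusp let $\delta(x):=\ord_x\theta_\psi$. Summing over $X_0(4f^2)$, we have
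\begin{equation}\label{defect}
\mu_\psi-P(\psi)=\sum_x\delta(x).
\end{equation}

\begin{proposition}\label{key}
On $X_0(4f^2)$, with cusps counted as not \'etale, we have
\[
\sum_{x\text{ \rm not \'etale}}\delta(x)\le\frac{9}{p}\,\mu_\psi\qquad\text{and}\qquad
\sum_{x\text{ \rm \'etale}}\ord_x\theta_\psi\le\Big(\frac{p-1-a}{2kp}+\frac1p\Big)\mu_\psi.
\]
\end{proposition}

\begin{proof}
Pulling back multiplies all of these quantities by the same degree. So we may work on $X$, where $\mu_\psi$ becomes $kp(p+1)s$. By \eqref{samepoles}, at noncuspidal points
\[
\delta(x)=\min(\ord_x\theta_\psi,\ord_xG)=\min(\ord_x\theta_\psi,\ord_xG').
\]
Let $z\in I_i$ be a smooth point of the special fibre, and let $F$ be a form with no pole specializing to $z$. The number of zeros of $F$ specializing to $z$ is the order at $z$ of the restriction of $\varpi^{-v(F|\gamma_i)}F$ to $I_i$. Also, two sections on $I_t$ with the same $q$-expansion, of possibly different weights, have the same divisor away from the supersingular points. Indeed, suitable powers of them differ by a power of $A$. We now sort the points $x$ by their specialization.

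\emph{Supersingular points.} Let $z$ be supersingular, and let $w$ be a local equation for $I_*$ at $z$. By Lemma~\ref{Gval}, $w^{p-1}G'$ has no polar divisor through $z$, so it is regular there. Its restriction to $I_1$ is $w^{p-1}B/A$. On $I_1$, the function $w$ is a uniformizer at $z$, the form $A$ has order $p-1$, and $B(z)\ne0$. So $w^{p-1}G'$ does not vanish at $z$. Hence no zero of $G'$ specializes to $z$, and these points contribute nothing to the first sum.

\emph{The component $I_0$.} Since $G\equiv B/A$, the ordinary points contribute at most $(p+1)s$. At each cusp of $X(M)$ modulo $p$, the order of $D^jg$ is at most that of $Dg$. The form $A\cdot Dg$ is nonzero and holomorphic of weight at most $p+\frac52$. By Lemma~\ref{thetaval}, the points specializing to cusps of $I_0$, including the cusps themselves, contribute at most $(p+\frac52)s$.

\emph{The components $I_t$ with $t\ne0$.} If $(\lambda,\lambda')\ne(1,0)$, then $\theta_\psi$ reduces to $g$, and the contribution is at most $\frac32s$. Otherwise $\theta_\psi$ reduces to $Dg$, and $g$ has weight $\frac12$. Consider the holomorphic forms
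\[
g_1:=Dg-\tfrac1{24}E_2g\qquad\text{and}\qquad g_2:=gD^2g-3(Dg)^2,
\]
of weights $\frac52$ and $5$. The second is a Rankin--Cohen bracket. Both are nonzero modulo $p$, as one sees from $g=q+O(q^4)$ if $f'>1$, and from $g=\frac12+q+O(q^4)$ if $f'=1$. At an ordinary point we have $\min(\ord Dg,\ord E_2)\le\ord g_1$, and at a cusp we have $\ord Dg\le\ord g_2$. Since $G'$ reduces to $E_2$, the contribution is at most $\frac{15}2s$.

\emph{The component $I_*$.} Here only the cusps of $X$ are not \'etale. On $X_0(4f^2)$, the involution $W_p$ exchanges the cusps whose denominator is prime to $p$ with those whose denominator is divisible by $p^2$. These are the images of the cusps on $I_*$ and on $I_0$. By \eqref{AL} and the bound for $I_0$, applied to $\overline{\psi_p}\psi'$, the contribution is at most $(p+\frac52)s$.

The total is at most $\frac92(p+1)s$ if $\lambda=0$, and at most $\frac{21}2(p+1)s$ if $\lambda=1$. Both are at most $9k(p+1)s$, which proves the first inequality.

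For the second, write $\operatorname{div}\theta_\psi=H+\sum_i\nu_iI_i$, with $H$ horizontal and effective. The number of \'etale zeros is at most $H\cdot I_*$. The pullback of $\omega$ has degree $p^2s$ on $I_*$, so Lemma~\ref{thetaval} gives
\begin{align*}
\frac{H\cdot I_*}s=kp^2+p\nu_*-\sum_{t=0}^{p-1}\nu_t
&=\frac{p^2}2+\lambda p-pa+(p-1)\Big\lfloor\frac a2\Big\rfloor\\
&\le\frac{(p+1)(p-1-a)}2+\lambda p+\frac12.
\end{align*}
Since $\lambda p+\frac12\le k(p+1)$, division by $kp(p+1)$ completes the proof.
\end{proof}

\subsection{Counting the poles}

\begin{proof}[Proof of Theorem~\ref{count}]
Choose an embedding of $\overline\Q$ for each $p_i$. As the embedding for $p_1$ varies, $\psi_{p_1}$ reduces to each character $\F_{p_1}^\times\to\F_{p_1}^\times$ of order $r_1$. So we may arrange that $p_1-1-a=(p_1-1)/r_1$. Let $\mathcal Z$ be the set of zeros of $\theta_\psi$ on $X_0(4f^2)$ that are \'etale at every $p_i$, and let $|\mathcal Z|$ be their total multiplicity.

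An Atkin--Lehner involution at a prime other than $p$ replaces an elliptic curve by an isogenous one. The isogeny has degree prime to $p$ and respects the subgroups $\langle1/p\rangle$. The same is true of $W$. These involutions therefore preserve the property of being \'etale at $p$. In contrast, $W_p$ replaces $E$ by $E/\langle1/p^2\rangle$, and replaces $\langle 1/p\rangle$ by the image of $E[p]$. At an \'etale point, $E[p]$ is the sum of $\langle1/p\rangle$ and a subgroup of the formal group, so this image reduces to the identity. Thus $W_p$ sends \'etale points to points that are not \'etale.

It follows that $W$ preserves $\mathcal Z$, so Theorem~\ref{half} gives $\sum_{x\in\mathcal Z}\delta(x)\le\frac12|\mathcal Z|$. By \eqref{AL}, the commuting involutions $W_{p_2},\dots,W_{p_m}$ preserve the divisor of $\theta_\psi$. The $2^{m-1}$ translates of $\mathcal Z$ under them are pairwise disjoint and consist of zeros that are \'etale at $p_1$. Proposition~\ref{key} now gives
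\[
|\mathcal Z|\le2^{1-m}\Big(\frac1{2kr_1}+\frac1{p_1}\Big)\mu_\psi\qquad\text{and}\qquad\sum_{x\notin\mathcal Z}\delta(x)\le\sum_{i=1}^m\frac9{p_i}\,\mu_\psi.
\]
The theorem follows from \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{density}]
It suffices to show, for each $\varepsilon>0$, that the characters with $P(\psi)<(1-\varepsilon)\mu_\psi$ have density zero.

There are $\gg x^2$ primitive characters with $f\le x$. Fix a large $Y$. We discard the $o(x)$ conductors with no prime factor above $Y^3$, and the $O(x/Y^3)$ conductors divisible by the square of such a prime. For each remaining $f$, the largest prime factor $p$ does not divide $6\varphi(f)$. At most $Y^2\varphi(f)/(p-1)\ll x/Y$ characters modulo $f$ have $\psi_p$ of order at most $Y$. For all other primitive characters, Theorem~\ref{count} with $m=1$ gives $1-P(\psi)/\mu_\psi\ll1/Y$. Letting $Y\to\infty$ proves the first claim.

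There are $\gg x$ real primitive characters with $f\le x$. There are at most two for each $f$, and the odd part of $f$ is squarefree. If an odd prime $p$ divides both $f$ and $\varphi(f)$, then $f$ is a multiple of $p(jp+1)$ for some $j\ge1$. The number of $f\le x$ for which this happens with some $p>\log^2x$ is at most
\[
\sum_{p>\log^2x}\ \sum_{1\le j\le x}\frac x{jp^2}\ll\frac x{\log x}.
\]
By the Hardy--Ramanujan theorem, all but $o(x)$ integers up to $x$ have at least $\frac12\log\log x$ distinct prime factors. On average only $O(\log\log\log x)$ of these lie below $\log^2x$. So for each fixed $m$, Theorem~\ref{count} applies to almost all real $\psi$ with $m$ primes larger than $\log^2x$. Letting $m\to\infty$ proves the second claim.
\end{proof}

\section{Proof of Theorem~\ref{twopower}}\label{sec5}

Here $\alpha_\psi=\frac1{96}$. We fix a place of $\overline\Q$ above $3$, and congruences refer to this place. Put $\vartheta:=\sum_{n\in\Z}q^{n^2}$. By a \emph{unit} we mean a modular function which, together with its inverse, is integral over $\Z[\frac12][j]$. Examples are the Siegel functions $\mathfrak s_Q$ attached to nonzero points $Q$ of $2$-power order, and the functions $\eta(2^n\tau+b)/\vartheta(\tau)$ with $b\in\Z[\frac12]$; see \cite[Chapter 2, \S2]{KL}. The averaging in Step 2 follows a device of Washington and Sinnott (see \cite{Sinnott}).

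\begin{proof}[Proof of Theorem~\ref{twopower}]
Suppose that $\theta_\psi$ and the numerator in \eqref{Eplus} have a common zero $\tau_0\in\HH$.

\emph{Step 1: $\tau_0$ has supersingular reduction.} Let $\gamma\in\SL_2(\Z)$. This group is generated by $T_1$ and $L_1$, so Lemma~\ref{weil} shows that $\psi^\gamma$ is supported on some $2^{-n}\Z$ and that its values are integral over $\Z[\frac12]$. Put $\ell:=2^{-n-1}$, and choose $\rho$ with $\rho^\gamma=\rho_\ell$. The supports of $\rho_\ell$ and $\psi^\gamma$ are disjoint, so $\langle\rho,\psi\rangle=0$.

The series $\theta_{\rho_\ell}$ begins with $\ell^\lambda q^{\ell^2}$, and the exponents in $S_{\rho_\ell,\psi^\gamma}$ are positive multiples of $\ell^2$. By \eqref{G}, the form $G_\rho|_2\gamma$ is holomorphic at $\infty$ and is congruent to $E_2\equiv1$. It has weight $2$ and $2$-power level, so it reduces to the Hasse invariant. Hence none of its zeros specializes to an ordinary point or to the cusp $\infty$. By \eqref{samepoles}, it vanishes on $\gamma^{-1}\Gamma_0(4f^2)\tau_0$. Thus, on $X_0(4f^2)$, the point $\tau_0$ specializes neither to an ordinary point nor to $\gamma\infty$. Since $\gamma$ is arbitrary, it specializes to a supersingular point $z$.

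\emph{Step 2: averaging over Frobenius.} The function $(\theta_\psi/\vartheta^{2k})^f$ is defined on $X_0(4f^2)$, and its reduction vanishes at $z$. Supersingular points of $X_0(4f^2)$ are rational over $\F_9$, so the same holds with $\psi$ replaced by $\psi^9$. The powers of $9$ are dense in $1+8\Z_2$. Therefore $(\theta_{\psi^t}/\vartheta^{2k})(\tau_0)\equiv0$ for all positive $t\equiv1\pmod8$, where $\psi^t$ denotes the $t$-th power.

Averaging over $t=1+8i$ with $0\le i<f$ retains exactly the terms with $\psi(n)^8=1$. These are the terms with $n\equiv\pm1\pmod h$, where $h:=\max(4,f/8)$. We conclude that
\begin{equation}\label{vanish}
(U_\lambda/\vartheta^{2k})(\tau_0)\equiv0,\qquad\text{where}\quad U_i:=\sum_{n\in1+h\Z}\psi(n)n^iq^{n^2}\quad(i=0,1).
\end{equation}

\emph{Step 3: the average does not vanish.} The $2$-adic logarithm satisfies $\log(1+hm)\equiv hm-h^2m^2/2\pmod f$ for $m\in\Z$. Hence $\psi(1+hm)=e(um+u'm^2)$ for some $u,u'\in\Z[\frac12]$. With $\tau_1:=2h^2\tau+2u'$ and $w:=u-2u'/h$, we obtain, up to a root of unity independent of $i$,
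\[
U_i=h^i\sum_{\nu\in\Z+1/h}\nu^i\,e\big(\tfrac12\nu^2\tau_1+\nu w\big).
\]
Let $Q:=(\frac1h-\frac12)\tau_1+w-\frac12$. Its order on $\C/(\Z\tau_1+\Z)$ is a power of $2$ and is at least $4$. By the Jacobi triple product, $U_0$ is a root of unity times $\eta(\tau_1)\mathfrak s_Q(\tau_1)$. So $U_0/\vartheta$ is a unit. As $j(\tau_0)$ is integral at our place, this contradicts \eqref{vanish} if $\lambda=0$.

Now let $\lambda=1$. We have $U_1/U_0=hE_1(Q)$, where
\[
E_1(u_1\tau_1+u_2):=\frac1{2\pi i}\frac{\vartheta_{11}'}{\vartheta_{11}}(u_1\tau_1+u_2;\tau_1)+u_1
\]
and $\vartheta_{11}$ is the odd Jacobi theta function. The function $E_1$ is periodic with respect to the lattice. At a nonzero point of $2$-power order it is an Eisenstein series of weight one, whose expansions at all cusps are integral away from $2$. Choose $R$ of $2$-power order with $3R=Q$. The division polynomial $\sigma(3z)/\sigma(z)^9$ has derivative $3\wp'(z)^3$, and $\wp'(z)=-\sigma(2z)/\sigma(z)^4$. Hence the Weierstrass functions satisfy
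\[
\zeta(3z)-3\zeta(z)=-\frac{\sigma(2z)^3}{\sigma(z)^3\sigma(3z)}.
\]
At $z=R$ this says that, up to a root of unity,
\[
\frac{E_1(Q)-3E_1(R)}{\eta(\tau_1)^2}=\frac{\mathfrak s_{2R}^3}{\mathfrak s_R^3\,\mathfrak s_{3R}}(\tau_1).
\]
The right side is a unit, because $R$, $2R$ and $3R$ are nonzero. The function $E_1(R)/\eta(\tau_1)^2$ is integral over $\Z[\frac12][j]$. So $E_1(Q)/\eta(\tau_1)^2$ is not congruent to $0$ at $\tau_0$, and neither is $U_1/\vartheta^3$. This again contradicts \eqref{vanish}.
\end{proof}

\end{document}
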